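\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Dom}{\mathbf{Dom}}
\DeclareMathOperator{\dist}{dist}

\title[Zone diagrams in normed spaces]{Zone diagrams in normed spaces:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a zone diagram, the region of each site consists of the points that are at
least as close to that site as to all the other regions. Kawamura,
Matou\v{s}ek, and Tokuyama proved that finitely many closed sites at positive
mutual distances have exactly one zone diagram in every finite-dimensional
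space with a smooth and rotund norm.

We give a short, self-contained proof. It shows that for a rotund norm, a
failure of existence or uniqueness produces, in the limit, a corner of the unit
ball. The case analysis and the Euclidean geometry of the original proof are
not needed. The argument also extends the theorem to uniformly convex and
uniformly smooth spaces of any dimension, such as Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_1,\dots,P_n$ be nonempty subsets of a metric space $X$, called
\emph{sites}. In the Voronoi diagram, each site competes for points with the
other sites. In a zone diagram it competes with their entire regions. That is,
a \emph{zone diagram} is a tuple $(Z_1,\dots,Z_n)$ of subsets of $X$ such that
\[
 Z_i=\Bigl\{\,x\in X:\dist(x,P_i)\le
 \dist\Bigl(x,\bigcup_{j\ne i}Z_j\Bigr)\Bigr\}
 \qquad\text{for all } i.
\]
The regions occur on both sides, so one has to ask whether these equations have
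a solution, and whether they have only one.

The notion is due to Asano, Matou\v{s}ek, and Tokuyama~\cite{AMT}, who answered
both questions affirmatively for point sites in the Euclidean plane. Reem and
Reich~\cite{RR} brought in the Knaster--Tarski fixed point theorem and obtained
existence for two sites in any metric space. Existence and uniqueness for
general sites in Euclidean $\R^d$ were announced in~\cite{IKMMT}.

\subsection*{Smooth and rotund norms}
A norm is \emph{smooth} if it is differentiable at every nonzero vector. It is
\emph{rotund} if the midpoint of any two distinct unit vectors has norm less
than~$1$. Our aim is a simpler proof of the main result of Kawamura,
Matou\v{s}ek, and Tokuyama~\cite{KMT}, which includes the Euclidean
case.\footnote{Statement numbers, and our description of the earlier proof,
refer to the arXiv version of~\cite{KMT}.}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{KMT}}]\label{t:main}
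Let $\R^d$ carry a smooth and rotund norm, and let $P_1,\dots,P_n$ be nonempty
closed sets with $\dist(P_i,P_j)>0$ whenever $i\ne j$. Then these sites have
exactly one zone diagram.
\end{theorem}

The proof in \cite{KMT}, the simplest one known to us, starts from an inner and
an outer bound for all zone diagrams. Assuming that the two differ, it
constructs a sequence of points in the gap between them, and it exploits a cone
contained in each inner region. We take over this framework, including the
sequence and its parameters $s$ and~$\delta$. Most of the work in \cite{KMT}
then goes into two lemmas, and these are what we replace.

The first \cite[Lemma~3.2]{KMT} says that every step of the sequence makes one
of two kinds of definite progress. Its proof has three cases, uses angles
between rays in an auxiliary plane, and chooses several constants in terms of
one another. It is carried out for the Euclidean norm and then adapted. We do
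without this dichotomy. The gap $\delta$ tends to $0$, so there are infinitely
many steps in which it does not grow, and we observe that a limit of such steps
is a corner of the unit ball.

The second is the cone lemma for rotund norms \cite[Lemma~4.2]{KMT}. It is
derived from a convexity result for dominance over halfspaces
\cite[Lemma~4.1]{KMT} and from a bound on the diameter of caps. We obtain the
cone by applying the triangle inequality to one identity involving a midpoint.

Sections~\ref{s:prelim} and~\ref{s:proof} contain the whole proof and rely on
no result from the papers cited.

\subsection*{Infinite-dimensional spaces}
Kawamura et al.\ suggested that their proof might extend to compact sites in a
Hilbert space. Kopeck\'a, Reem, and Reich~\cite{KRR} proved existence, though
not uniqueness, for finitely many disjoint compact sites in a compact convex
subset of a uniformly convex space, under a mild additional condition. Our
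argument gives the following statement, which we have not seen in the
literature. The definitions and the proof are in Appendix~\ref{s:infinite}.

\begin{theorem}\label{t:infinite}
In a uniformly convex and uniformly smooth normed space, every finite or
infinite family $(P_i)$ of nonempty sets with $\inf_{i\ne j}\dist(P_i,P_j)>0$
has exactly one zone diagram.
\end{theorem}

This covers Hilbert spaces and the spaces $L^p$ with $1<p<\infty$.

\section{Preliminaries}\label{s:prelim}

The two facts in this section are known and hold in every metric space~$X$.
We include their proofs. We use the convention $\dist(x,\emptyset)=\infty$.
A single site then has the unique zone diagram $(X)$, so we assume $n\ge2$.

For a tuple $\bT=(T_1,\dots,T_n)$ of subsets of $X$, put
$T_{-i}:=\bigcup_{j\ne i}T_j$, and let $\Dom\bT$ be the tuple whose $i$th
component is
\[
 \{\,x\in X:\dist(x,P_i)\le\dist(x,T_{-i})\,\}.
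\]
This set is closed and contains $P_i$. The zone diagrams are the fixed points
of $\Dom$. We write $\preceq$ for componentwise inclusion; the map $\Dom$
reverses this order.

\begin{lemma}[{\cite[Lemma~5.1]{AMT}, \cite[Theorem~5.5]{RR}}]\label{l:pair}
There are tuples $\bR\preceq\bS$ with $\bR=\Dom\bS$ and $\bS=\Dom\bR$ such that
$\bR\preceq\bZ\preceq\bS$ for every zone diagram~$\bZ$.
\end{lemma}

\begin{proof}
As in \cite{RR}, we apply the Knaster--Tarski argument \cite{Tarski} to the
order-preserving map $G:=\Dom\circ\Dom$. Let $\bS$ be the componentwise union
of all $\bT$ with $\bT\preceq G(\bT)$. Each of them satisfies
$\bT\preceq G(\bT)\preceq G(\bS)$, so $\bS\preceq G(\bS)$. Applying $G$ shows
that $G(\bS)$ is itself one of these tuples. Hence $G(\bS)=\bS$, and $\bS$ is
the largest fixed point of~$G$. The tuple $\bR:=\Dom\bS$ and every zone diagram
$\bZ$ are fixed by $G$ too. Thus $\bR\preceq\bS$ and $\bZ\preceq\bS$, and the
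latter gives $\bR\preceq\Dom\bZ=\bZ$.
\end{proof}

We fix such $\bR$ and $\bS$. Existence and uniqueness both follow once we show
that $\bR=\bS$. The equation $\bS=\Dom\bR$ will be used in the form
\begin{equation}\label{e:rule}
 \|x-y\|\ge\dist(x,P_i)\qquad\text{for all } x\in S_i,\ y\in R_{-i}.
\end{equation}
Let $\eps:=\frac12\inf_{i\ne j}\dist(P_i,P_j)$, which is positive by
assumption.

\begin{obs}[\cite{AMT,KMT}]\label{o:sep}
For every $i$ we have $\dist(P_i,S_{-i})\ge\eps$.
\end{obs}

\begin{proof}
Let $z\in S_j$ with $j\ne i$. Since $P_i\subseteq R_i$, we have
$\dist(z,P_j)\le\dist(z,P_i)$. Hence
$2\eps\le\dist(z,P_i)+\dist(z,P_j)\le2\dist(z,P_i)$.
\end{proof}

\section{The finite-dimensional case}\label{s:proof}

In this section we prove Theorem~\ref{t:main}. Rotundity enters only through
the following lemma. It says that if $x$ is at least as close to $p$ as to $z$,
then moving $x$ towards $p$ gives $p$ a lead proportional to the move. (For a
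related use of uniform convexity in the study of Voronoi cells, see
Reem~\cite{Reem}.)

\begin{lemma}[Cone lemma]\label{l:cone}
For a rotund norm on $\R^d$ and $\eps,M>0$, there is $c>0$ with the following
property. If $\|x-p\|\le M$, $\|x-p\|\le\|x-z\|$, and $\|z-p\|\ge\eps$, then
for every $t\in[0,1]$ the point $y:=x+t(p-x)$ satisfies
\[
 \|y-z\|\ge\|y-p\|+2ct.
\]
\end{lemma}

\begin{proof}
We may assume $x=0$. Let $m:=(p+z)/2$. Since $\|p\|\le\|z\|$ and $p\ne z$,
rotundity gives $\|z\|-\|m\|>0$. This difference is at least $1$ when
$\|z\|\ge M+2$, and the admissible pairs $(p,z)$ with $\|z\|\le M+2$ form a
compact set. So it is bounded below by some $c>0$ independent of $p$ and~$z$.
Now the identity $z-tp=(1+t)z-2tm$ yields
\[
 \|z-tp\|\ge(1+t)\|z\|-2t(\|z\|-c)=(1-t)\|z\|+2ct\ge\|p-tp\|+2ct.
 \qedhere
\]
\end{proof}

Suppose now that $\bR\ne\bS$, and fix a point $b_0\in S_{i_0}\setminus R_{i_0}$.
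Let $M:=\dist(b_0,P_{i_0})$, and take $c$ from Lemma~\ref{l:cone}. The plan is
to find vectors $u$ and $v\ne0$ such that
\begin{equation}\label{e:corner}
 \|v+tu\|\ge\|v\|\quad\text{and}\quad\|v-tu\|\ge\|v\|+ct
 \qquad\text{for all } t\in(0,1].
\end{equation}
Then the function $t\mapsto\|v+tu\|$ has right derivative at least $0$ and left
derivative at most $-c$ at $t=0$, and so the norm is not smooth.

The vectors come from repeating the following step, taken from \cite{KMT}; see
Fig.~\ref{f:step}. Let $b\in S_i\setminus R_i$, let $s:=\dist(b,P_i)$, and let
$p\in P_i$ be nearest to~$b$. The continuous function
$x\mapsto\dist(x,S_{-i})-\|x-p\|$ is positive at $p$ by
Observation~\ref{o:sep}, and negative at $b$ because $b\notin R_i$. So it
vanishes at some point $a$ strictly between $p$ and $b$, and $a\in R_i$. Let
$b'$ be a point of the closed set $S_{-i}$ nearest to $a$, say $b'\in S_j$ with
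$j\ne i$. Put
\[
 u:=p-a,\qquad v:=b'-a,\qquad \delta:=\|b-a\|>0,\qquad s':=\dist(b',P_j).
\]
By the choice of $a$, and since $\|v-u\|=\|b'-p\|\ge\eps$, we have
\begin{equation}\label{e:lengths}
 \|u\|=\|v\|=s-\delta\ge\eps/2.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
 \fill[gray!30] (2.0,0) circle (0.35);
 \draw[->,thick,shorten >=2pt] (3,0) -- (0,0);
 \draw[->,thick,shorten >=2pt] (3,0) -- (5.6,1.5);
 \draw (3,0) -- (3.5,0);
 \draw (5.6,1.5) -- (8.3,1.5);
 \draw[dashed] (3.5,0) -- (6.75,1.5);
 \fill (0,0) circle (1.5pt) node[below] {$p$};
 \fill (3,0) circle (1.5pt) node[below] {$a$};
 \fill (3.5,0) circle (1.5pt) node[below] {$b$};
 \fill (5.6,1.5) circle (1.5pt) node[above] {$b'$};
 \fill (6.75,1.5) circle (1.5pt) node[above] {$a'$};
 \fill (8.3,1.5) circle (1.5pt) node[above] {$p'$};
 \node at (1.0,0.25) {$u$};
 \node at (4.2,1.0) {$v$};
\end{tikzpicture}
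\caption{One step and the beginning of the next (schematic). The shaded ball
has center $a+tu$ and radius~$ct$.}
\label{f:step}
\end{figure}

\begin{lemma}\label{l:step}
If $s\le M$, then $b'\in S_j\setminus R_j$ and
\begin{equation}\label{e:left}
 \|v-tu\|\ge s'+ct\qquad\text{for all } t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
If $b'\in R_j$, then $\|b-b'\|\ge\|b-p\|$ by \eqref{e:rule}.
Lemma~\ref{l:cone} with $x=b$, $y=a$, $z=b'$ then gives $\|v\|>\|u\|$, contrary
to \eqref{e:lengths}. So $b'\notin R_j$, and in particular $s'>0$.

Next, apply Lemma~\ref{l:cone} with $x=a$ and any $z\in S_{-i}$. It shows that
every point of the closed ball with center $a+tu$ and radius $ct$ is at least
as close to $p$ as to~$z$. Hence this ball lies in $R_i$. By \eqref{e:rule},
its distance from $b'=a+v$ is at least $s'>0$, which is \eqref{e:left}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
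For $t=0$, inequality \eqref{e:left} reads $s'\le s-\delta$. So we can start at
$b_0$ and repeat the step forever, with $b_{k+1}:=b_k'$. We give the subscript
$k$ to the objects of the step that starts at~$b_k$. Since
\[
 s_{k+1}\le\|v_k\|=s_k-\delta_k,
\]
the numbers $s_k$ and $\|v_k\|$ decrease to a common limit $h\ge\eps/2$, and
$\delta_k\to0$. The $\delta_k$ are positive, and therefore
$\delta_{k+1}\le\delta_k$ for infinitely many~$k$.

Consider such a $k$, and put $\tau_k:=\delta_k/\|u_k\|$, so that
$b_k=a_k-\tau_ku_k$. By \eqref{e:rule} we have $\|a_{k+1}-b_k\|\ge s_k$, and
thus
\begin{equation}\label{e:gap}
 \|v_k+\tau_ku_k\|=\|b_{k+1}-b_k\|\ge s_k-\delta_{k+1}\ge s_k-\delta_k.
\end{equation}
The right-hand side equals $\|v_k\|$. Since $t\mapsto\|v_k+tu_k\|$ is convex,
we obtain
\begin{equation}\label{e:right}
 \|v_k+tu_k\|\ge\|v_k\|\qquad\text{for all } t\ge\tau_k.
\end{equation}

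Along a subsequence of these $k$, the bounded vectors $u_k$ and $v_k$ converge
to some $u$ and $v$. We have $\tau_k\to0$ and $s_{k+1}\to h=\|v\|>0$. So in the
limit, \eqref{e:right} and \eqref{e:left} become \eqref{e:corner}. This
contradicts smoothness, and hence $\bR=\bS$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{t:infinite}}\label{s:infinite}

A norm is \emph{uniformly convex} if for every $\eta>0$ there is $\mu(\eta)>0$
such that $\|x\|,\|y\|\le1$ and $\|x-y\|\ge\eta$ imply
$\|(x+y)/2\|\le1-\mu(\eta)$. It is \emph{uniformly smooth} if
\[
 \rho(t):=\sup\bigl\{\,\|x+ty\|+\|x-ty\|-2:\|x\|=1,\ \|y\|\le1\,\bigr\}
\]
satisfies $\rho(t)/t\to0$ as $t\to0^+$.

Section~\ref{s:prelim} applies without change to any family of sites. In
Section~\ref{s:proof}, nearest points may now fail to exist, so we allow a
small error~$\gamma$.

\begin{lemma}\label{l:cone2}
For a uniformly convex norm and $\eps,M>0$, there is $c\in(0,1]$ with the
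following property. If $\gamma\ge0$, $\|x-p\|\le M$,
$\|x-p\|\le\|x-z\|+\gamma$, and $\|z-p\|\ge\eps$, then for every $t\in[0,1]$
the point $y:=x+t(p-x)$ satisfies
\[
 \|y-z\|\ge\|y-p\|+2ct-2\gamma.
\]
\end{lemma}

\begin{proof}
Again let $x=0$ and $m:=(p+z)/2$, and put $L:=\max\{\|p\|,\|z\|\}\ge\eps/2$.
If $L\ge M+2$, then $L-\|m\|\ge1$. Otherwise, uniform convexity applied to
$p/L$ and $z/L$ gives $L-\|m\|\ge\frac\eps2\,\mu\bigl(\frac{\eps}{M+2}\bigr)$.
Let $c$ be the smaller of these two bounds. Since $\|z\|\ge L-\gamma$,
\[
 \|z-tp\|\ge(1+t)(L-\gamma)-2t(L-c)\ge(1-t)\|p\|+2ct-2\gamma.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinite}]
Suppose that $b_0\in S_{i_0}\setminus R_{i_0}$. Let $M:=\dist(b_0,P_{i_0})+1$,
and take $c$ from Lemma~\ref{l:cone2}. We modify the step as follows. Given
$b\in S_i\setminus R_i$ with $s:=\dist(b,P_i)\le M-1$, put
\[
 \gamma:=\frac{c\,\dist(b,R_i)}{4M}.
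\]
As $R_i$ is closed and contains $P_i$, we have $0<\gamma<1$. Choose $p\in P_i$
with $\|b-p\|\le s+\gamma\le M$. As before, there is a point $a\in R_i$
strictly between $p$ and $b$ with $\|a-p\|=\dist(a,S_{-i})$, and this distance
is at least $\eps/2$ by Observation~\ref{o:sep}. Choose $j\ne i$ and
$b'\in S_j$ with $\|b'-a\|\le\|a-p\|+\gamma$. Define $u,v,\delta,s'$ as before,
and let $\tau:=\delta/\|u\|$. Then
\begin{equation}\label{e:errors}
 \|u\|\le\|v\|\le\|u\|+\gamma\le s-\delta+2\gamma,
 \qquad
 4\gamma\le\frac{c\delta}M\le\min\{\delta,c\tau\},
\end{equation}
where the second chain uses $\delta\ge\dist(b,R_i)$.

Lemma~\ref{l:step} remains true. Indeed, if $b'\in R_j$, then
$\|b-b'\|\ge s\ge\|b-p\|-\gamma$. Lemma~\ref{l:cone2} with $x=b$, $y=a$, $z=b'$
and $t=\delta/\|b-p\|\ge\delta/M$ then gives
$\|v\|\ge\|u\|+2c\delta/M-2\gamma\ge\|u\|+6\gamma$, contrary to
\eqref{e:errors}. The proof of \eqref{e:left} is unchanged; it uses
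Lemma~\ref{l:cone2} with zero error.

By \eqref{e:left} and \eqref{e:errors}, $s'\le\|v\|\le s-\delta/2$. So the step
can again be repeated forever, $s_k$ and $\|v_k\|$ have a common limit $h>0$,
and $\delta_k,\tau_k\to0$. For each of the infinitely many $k$ with
$\delta_{k+1}\le\delta_k$, inequality \eqref{e:gap} still holds, and together
with \eqref{e:errors} it gives
\[
 \|v_k+\tau_ku_k\|\ge\|v_k\|-2\gamma_k\ge\|v_k\|-c\tau_k/2.
\]
By convexity, $\|v_k+tu_k\|\ge\|v_k\|-ct/2$ for $t\in[\tau_k,1]$. Adding
\eqref{e:left}, we get
\[
 \|v_k\|\,\rho(t)\ge\|v_k+tu_k\|+\|v_k-tu_k\|-2\|v_k\|
 \ge ct/2+s_{k+1}-\|v_k\|.
\]
Letting $k\to\infty$ yields $h\rho(t)\ge ct/2$ for every $t\in(0,1]$. This
contradicts uniform smoothness, and hence $\bR=\bS$.
\end{proof}

\end{document}
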